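\documentclass[letterpaper,11pt]{article}
\usepackage{amsmath,amssymb,amsthm,fullpage}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newcommand{\eps}{\varepsilon}
\newcommand{\ceil}[1]{\lceil #1\rceil}
\newcommand{\bits}[1]{\{0,1\}^{#1}}

\title{Rich Points, Wide Cells, and High Independence\\ with the Fewest Possible Lookups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Siegel showed that if a $k$-independent hash function on $u$ keys is evaluated with $t$ memory probes, then it needs space about $S=k(u/k)^{1/t}$. The known efficient schemes spend several times $t$ probes to get near this space. For a given number of probes, they therefore miss the bound by a polynomial factor.

We show that the exponent in Siegel's bound is exact on the word RAM. For every fixed $\eps>0$ and every $t$, we give a scheme that makes $t$ probes, reads $O(1)$ consecutive words in each, runs in $O(t)$ time, and uses $O(tS^{1+\eps})$ words. No probe is set aside for computing addresses. The cells that supply the hash value also tell us where to look next.

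In terms of tabulation, suppose keys consist of $c$ characters from an alphabet of size $\Phi$, and tables have $\Phi$ cells. For constants $t>c$, the best independence attainable with $t$ lookups is $\Phi^{(t-c)/(t-1)}$, up to an arbitrarily small change in the exponent. Thorup's double tabulation gets $\Phi^{1/(5c)}$ from $7c$ lookups. We get $\Phi^{1/c-\eps}$ from $c+1$ lookups, and with $c$ lookups no polynomial independence is possible.

The main tool is an incidence bound for random curves that have only constant independence. As in double tabulation, some of the tables are drawn once and for all, and there is a small probability that this draw fails.
\end{abstract}

\section{Introduction}

\paragraph{Independent hashing}
A random function $h:[u]\to\bits r$ is \emph{$k$-independent} if its values on any $k$ or fewer distinct keys are independent and uniform \cite{WC81}. A random polynomial with $k$ coefficients has this property, but all coefficients are read for every key. A complete table needs one lookup, but space $u$. We study what lies between these extremes. Throughout, $u$ and $k$ are powers of two with $2\le k<u$.

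\paragraph{Words, cells, and probes}
We use the word RAM with multiplication. A key or a hash value fits in a word of $w$ bits. A table is an array of \emph{cells}, each made of consecutive words, and a \emph{probe} or \emph{lookup} reads one cell. The address of a probe may depend on the cells read before it. We count probes and running time separately, and we measure space in words unless bits are specified.

Our cells have \emph{fixed fields} and \emph{value fields}, both filled at random. Following Thorup \cite{Tho13}, we say that a scheme is $k$-independent with \emph{universal probability} $p$ if the following holds with probability at least $p$ over the fixed fields: over the choice of the value fields, the hash function is exactly $k$-independent. Thus one successful draw of the fixed fields serves all key sets and any number of hash functions.

\paragraph{Time-space trade-offs}
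For an integer $t$ with $1\le t\le\lg(u/k)$, put
\[S=k(u/k)^{1/t}.\]
Siegel \cite{Sie04} proved that $t$ probes require space about $S$. Table~\ref{tab} compares this with the upper bounds. Since $t$ sits in the exponent, a constant factor in the number of probes is a polynomial factor in space. To know how much space two, three, or ten probes need, we must have the same $t$ in the upper and the lower bound.

\begin{table}[ht]
\centering
\begin{tabular}{|c|c|c|l|}\hline
Probes & Time & Space & Reference\\\hline
\multicolumn{4}{|c|}{Cell probe model, computation is free}\\\hline
$t$ & -- & $\Omega(S)$ & \cite{Sie04}, Theorem~\ref{thm:lower}\\
$O(t)$ & -- & $O(tS)$ & \cite{Sie04}\\
$2t+4$ & -- & $O(S)$ & \cite{LPP}\\\hline
\multicolumn{4}{|c|}{Word RAM}\\\hline
$O(t)$ & $O(t)$ & $k^{O(t)}+u^{1/t}$ & \cite{Tho13}\\
$O(t\log t)$ & $O(t\log t)$ & $O(tku^{1/t})$ & \cite{CPT15}, for $k=u^{O(1/t)}$\\
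$t$ & $O(t)$ & $O(tS^{1+\eps})$ & Theorem~\ref{thm:main}\\
$t$ & $(\log u)^{O(\log 2t)}$ & $S(\log u)^{O(\log 2t)}$ & Theorem~\ref{thm:fine}\\\hline
\end{tabular}
\caption{Representations of $k$-independent functions. The lower bound is shown for $r=\Theta(w)$ and $k$ large compared with the number of words read.}\label{tab}
\end{table}

\subsection{Results}

\paragraph{The same number of probes on both sides}
Our main result is the following.

\begin{theorem}\label{thm:main}
Fix $\eps\in(0,1]$. For all $u$, $k$, and $1\le t\le\lg(u/k)$, there is a hashing scheme that is $k$-independent with universal probability $1-1/S$ and has at most $t$ tables, each with $O(S^{1+\eps})$ cells of $O(1)$ words. A key is hashed with one probe per table, in $O(t)$ time. The hidden constants depend only on $\eps$, and initialization takes time linear in the space.
\end{theorem}

We can move closer to $S$ by letting the cells grow.

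\begin{theorem}\label{thm:fine}
Let $1\le t\le \lg(u/k)$, let $\eta$ be an integer with $10\le\eta\le10+\lg u$, and put $M=2+\lg(u/k)/\eta$. There is a scheme that is $k$-independent with universal probability $1-1/u$ and has $t$ tables of at most $2^{\eta+1}S$ cells each. A key is hashed with one probe per table. The number of words in a cell and the evaluation time are $M^{O(\lg 2t)}$.
\end{theorem}

For constant $t$, this gives constant time with space $O(k(u/k)^{1/t+\eps})$, or polylogarithmic time with space $S\cdot\mathrm{polylog}\,u$.

The matching lower bound is Siegel's. We need it for cells that are wider than a hash value, so we prove the following version in Appendix~\ref{app:lower}.

\begin{theorem}[after Siegel]\label{thm:lower}
Suppose a $k$-independent function $[u]\to\bits r$ is represented in $s$ cells of $W\ge\lg s$ bits and is evaluated deterministically with at most $t$ adaptive probes. The memory may have any distribution, and the evaluator may read a further $kr/2$ bits for free. If $kr\ge16tW$, then $sW\ge rS/32$.
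\end{theorem}

\paragraph{The independence of $t$ lookups}
In tabulation hashing, one usually fixes the table size and asks for the independence. The two bounds determine its exponent.

\begin{corollary}\label{cor}
Fix a real $c>1$ and an integer $t>c$. Let $u=\Phi^c$ and $w=\Theta(\log\Phi)$, with $\Phi\to\infty$. Consider schemes that make $t$ probes into $O(\Phi)$ cells of $O(1)$ words.
\begin{itemize}
\item[(a)] For fixed $\delta<\frac{t-c}{t-1}$, there is a constant-time scheme that is $\Phi^\delta$-independent with universal probability $1-1/u$.
\item[(b)] For fixed $\delta>\frac{t-c}{t-1}$, no scheme is $\Phi^\delta$-independent, even with one-bit hash values.
\end{itemize}
With at most $c$ probes, no scheme is $\Phi^{\Omega(1)}$-independent.
\end{corollary}
\begin{proof}
We may assume $0<\delta<1$, and rounding to powers of two affects only constant factors. With $k=\Phi^\delta$ we have $S=\Phi^{\delta+(c-\delta)/t}$. The exponent is below $1$ when $\delta<\frac{t-c}{t-1}$. In that case, apply Theorem~\ref{thm:fine} with $\eta=10+\ceil{\eps\lg u}$ for a small constant $\eps$. The exponent is above $1$ when $\delta>\frac{t-c}{t-1}$, and also whenever $t\le c$. Then Theorem~\ref{thm:lower} applies.
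\end{proof}

Simple tabulation makes $c$ lookups and is only $3$-independent. By the corollary, one more lookup is both necessary and sufficient for polynomial independence, and it gives $\Phi^{1/c-\eps}$. With $2c-1$ lookups we get $\Phi^{1/2-\eps}$. With the $7c$ lookups of double tabulation \cite{Tho13}, the exponent rises from $1/(5c)$ to more than $6/7$.

\paragraph{Splitting a key}
The construction is easiest to see for two probes. Write a key as $(a,y)$. The first probe goes to cell $a$, which holds the seed of a function $P_a$ with constant independence and slightly more than $\lg k$ output bits. The second probe goes to cell $(y,P_a(y))$. We show that any small set of keys is spread over many cells in at least one of the two tables.

\begin{theorem}\label{thm:split}
Let $\eta\ge10$ and $\Lambda\ge1$ be integers, and put $D=360\Lambda^2$. Let $A,Y,Q$ be finite sets with
\[|A|\le k2^{\Lambda\eta},\qquad |Y|\le2^{\Lambda\eta},\qquad |Q|=k2^\eta.\]
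For $a\in A$, let $P_a:Y\to Q$ be $D$-independent, and suppose that any $k$ or fewer of these functions are mutually independent. Define $\alpha(a,y)=a$ and $\pi(a,y)=(y,P_a(y))$. With probability at least $1-2(k2^{\Lambda\eta})^{-4}$, every $X\subseteq A\times Y$ with $|X|\le k$ satisfies
\[\max\{|\alpha(X)|,|\pi(X)|\}\ge|X|/(8D).\]
\end{theorem}

The step replaces a key of $n$ bits by two keys with $n+\lg k+\eta$ bits in total. Applying it until we have $t$ pieces gives addresses of about $\lg k+(n-\lg k)/t=\lg S$ bits each.

The difficulty is that $P_a$ has only constant independence, while $X$ may contain polynomially many keys with first part $a$. A union bound over the sets $X$ is thus out of reach. Instead we view the graph of $P_a$ as a curve, and take a union bound over lists of curves only. An induction on $j$ then bounds the number of points that lie on $j$ curves from a list.

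\paragraph{From spreading to independence}
A \emph{router} consists of $t$ tables with fixed contents and a procedure that, given a key $x$, probes a cell $f_j(x)$ in table $j$, for $j=1,\dots,t$. It is \emph{$B$-spreading} if for every set $X$ of at most $k$ keys, some $j$ has $|f_j(X)|\ge|X|/B$. The next lemma is Siegel's peeling argument \cite{Sie04}, with up to $B$ keys removed at a time.

\begin{lemma}\label{lem:peel}
Take a $B$-spreading router. Add to each cell $z$ of each table $j$ an independently drawn seed of a $B$-independent function $V_{j,z}$ from keys to $\bits\rho$. Then $x\mapsto\bigoplus_jV_{j,f_j(x)}(x)$ is $k$-independent, and it is evaluated with the router's own $t$ probes.
\end{lemma}

For the functions of small independence we use Dietzfelbinger's integer polynomials \cite{Die96}.

\begin{lemma}[Dietzfelbinger]\label{lem:small}
There is a $d$-independent function $\bits\nu\to\bits\rho$ whose seed is a uniform string of $d(d^2\nu+\rho)$ bits. Its evaluation time is polynomial in $d$ and $\ceil{(\nu+\rho)/w}$.
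\end{lemma}

Both lemmas are proved in Appendix~\ref{app:lemmas}.

\paragraph{What is not achieved}
Thorup \cite{Tho13} asked whether the tables of his expander can be filled deterministically. We do not answer that question. Our fixed fields are random too, and we have no efficient test for a successful draw. Also, the constants in our cell sizes are large, so the results concern what is possible with a given number of memory accesses, and are not a proposal for practical use.

\subsection{Siegel's bound and the width of a cell}
In Siegel's original model, a cell is no larger than a hash value. The extra width in our cells matters. With one hash value per cell, Golovnev, Gur, and Shinkar \cite{GGS} raised the exponent in the lower bound from $1/t$ to $1/(t-1)$ for non-adaptive probes. Still stronger bounds are known for cells with very few bits; see \cite{GLY}. Our results show that once a cell has a sufficiently large constant number of words, no fixed polynomial improvement of Siegel's bound holds for $k$-independence.

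If computation is free, one can take the addresses from a fixed random hypergraph and apply Lemma~\ref{lem:peel}. Siegel \cite{Sie04} and Larsen et al.\ \cite{LPP} use such non-explicit graphs for their cell probe upper bounds. On the word RAM, the graph has to be represented and read, and these reads count. Our contribution is to get the graph out of the same $t$ cells that give the hash value.

\subsection{Other related work}
The closest earlier schemes are those of Thorup \cite{Tho13} and of Christiani, Pagh, and Thorup \cite{CPT15}. We borrow from both. Our recursion alternates between expansion and independence, which is the method of \cite{CPT15}. Lemma~\ref{lem:pairs} adapts the argument of \cite{Tho13} that encodes a list of characters together with collision equations among them.

Combining tables with polynomials of constant degree goes back at least to Dietzfelbinger and Meyer auf der Heide \cite{DM90}, and letting a first hash value select a second hash function is the splitting trick of \cite{DR09}. Deriving addresses one after another from earlier lookups is also the design of tornado tabulation \cite{BBKHT}. The guarantees in \cite{PP08,DKRT,BBKHT} hold with high probability for each given key set, and Siegel's bound does not apply to them. Here a successful draw works for all sets at once.

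\section{Few crowded curves}\label{sec:prob}
This section and the next prove Theorem~\ref{thm:split}. We first identify an unlikely event. We then show that the theorem holds whenever this event does not occur.

The \emph{curve} of $a\in A$ is $C_a=\{(y,P_a(y)):y\in Y\}$. For $L\subseteq A$, a point of $Y\times Q$ is \emph{$j$-rich in $L$} if it lies on $C_a$ for at least $j$ indices $a\in L$. Let $R_j(L)$ be the set of these points. It is determined by the functions $P_a$ with $a\in L$. Put
\[F=4\Lambda+1,\qquad \lambda_\ell=2^{\eta/2}k/\ell\quad(1\le\ell\le k).\]
Note that $\lambda_\ell\ge32$ and $D/(6F)\ge12\Lambda$.

\paragraph{Obstructions}
Consider a tuple $(L,L',E,j)$, where $L\subseteq A$ has size $\ell$ with $1\le\ell\le k$, the sets $L'$ and $E$ are disjoint subsets of $L$, $|E|\ge\ell/(6F)$, and $1\le j<F$. We call it an \emph{obstruction} if every $a\in E$ is \emph{crowded}, meaning that
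\begin{equation}\label{eq:crowded}
|C_a\cap R_j(L')|\ \ge\ D+\lambda_\ell\,|R_j(L')|/|Q|.
\end{equation}

\begin{lemma}\label{lem:obstruction}
An obstruction exists with probability at most $2(k2^{\Lambda\eta})^{-4}$.
\end{lemma}
\begin{proof}
Fix a tuple, and write $\lambda=\lambda_\ell$. Since $\ell\le k$, the functions indexed by $L$ are mutually independent. Condition on those indexed by $L'$. This fixes $R=R_j(L')$.

For $a\in E$, the count $Z=|C_a\cap R|$ is a sum of $D$-wise independent indicators, one for each $y\in Y$, and its mean is $\nu=|R|/|Q|$. Hence
\[\mathrm E[Z(Z-1)\cdots(Z-D+1)]\le\nu^D.\]
The product is never negative, and it is at least $(1+\lambda\nu)^D$ when (\ref{eq:crowded}) holds. By Markov's inequality, $a$ is crowded with probability at most $\lambda^{-D}$. These events are independent for $a\in E$, so the tuple is an obstruction with probability at most $\lambda^{-D|E|}\le\lambda^{-12\Lambda\ell}$.

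The number of tuples with $|L|=\ell$ is at most
\[F\,3^\ell\binom{|A|}{\ell}\le F\left(2^{\Lambda\eta}\cdot\frac{3ek}{\ell}\right)^{\ell}\le\lambda^{\Lambda}\lambda^{(2\Lambda+1)\ell}\le\lambda^{4\Lambda\ell}.\]
The total probability is therefore at most $\sum_{\ell=1}^k\lambda_\ell^{-8\Lambda\ell}$. For $\ell<k$,
\[\lambda_{\ell+1}^{\ell+1}/\lambda_\ell^\ell=\lambda_{\ell+1}\left(\frac{\ell}{\ell+1}\right)^\ell\ge32/e>2.\]
So the sum is at most $2\lambda_1^{-8\Lambda}\le2(k2^{\Lambda\eta})^{-4}$.
\end{proof}

\section{Few rich points}\label{sec:rich}
Now fix functions $P_a$ for which there is no obstruction. Define
\[T_1=2^{\Lambda\eta},\qquad T_{j+1}=5\bigl(D+2^{-\eta/2}T_j\bigr).\]
Since $\eta\ge10$, the factor $5\cdot2^{-\eta/2}$ is at most $1/6$ and also at most $2^{-\eta/4}$. Therefore
\begin{equation}\label{eq:TF}
T_F\le6D+2^{-\eta(F-1)/4}\,T_1=6D+1\le7D.
\end{equation}

\begin{lemma}\label{lem:rich}
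Let $1\le j\le F$. Every nonempty $L\subseteq A$ with $|L|\le k$ contains an index $a$ with $|C_a\cap R_j(L)|\le T_j$.
\end{lemma}
\begin{proof}
We use induction on $j$. The case $j=1$ holds because a curve has $|Y|\le T_1$ points.

Assume the statement for some $j<F$. For any $a\in L$, we have $R_j(L)\subseteq R_j(L\setminus\{a\})\cup(C_a\cap R_j(L))$. Removing the promised indices one at a time, we get
\begin{equation}\label{eq:count}
|R_j(L)|\le T_j|L|\qquad\text{whenever }|L|\le k.
\end{equation}

Suppose the statement fails for $j+1$. Then there is a set $L$ of size $\ell$, $1\le\ell\le k$, such that for every $a\in L$, the set $K_a=C_a\cap R_{j+1}(L)$ has more than $T_{j+1}$ points. We will find an obstruction.

Put each element of $L$ in $L''$ independently with probability $1/(j+1)$, and let $L'=L\setminus L''$. Fix $a\in L$, and condition on $a\in L''$. A point of $K_a$ lies on the curves of $j$ other indices from $L$. All $j$ of them land in $L'$ with probability $(j/(j+1))^j>1/3$, and then the point is in $R_j(L')$. Let $\varphi_a$ be the fraction of $K_a$ that lies in $R_j(L')$. It takes values in $[0,1]$ and has conditional mean at least $1/3$. Hence $\varphi_a\ge1/5$ with conditional probability at least $1/6$.

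It follows that $E=\{a\in L'':\varphi_a\ge1/5\}$ has expected size at least $\ell/(6(j+1))\ge\ell/(6F)$. Fix a choice of $L''$ for which $E$ is at least this large. For $a\in E$,
\[|C_a\cap R_j(L')|>T_{j+1}/5=D+2^{-\eta/2}T_j=D+\lambda_\ell\,T_j\ell/|Q|.\]
By (\ref{eq:count}), $|R_j(L')|\le T_j\ell$, so $a$ is crowded. Thus $(L,L',E,j)$ is an obstruction, a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:split}]
By Lemma~\ref{lem:obstruction}, we may assume that there is no obstruction. Let $X$ be nonempty with $|X|\le k$. We claim that either some point of $\pi(X)$ is the image of fewer than $F$ keys from $X$, or some $a\in\alpha(X)$ is the first part of at most $7D$ keys from $X$.

Suppose the first alternative fails. Distinct keys with the same image under $\pi$ have the same $y$, so their first parts differ. Hence $\pi(X)\subseteq R_F(L)$ for $L=\alpha(X)$. By Lemma~\ref{lem:rich} and (\ref{eq:TF}), some $a\in L$ has $|C_a\cap R_F(L)|\le7D$. The keys of $X$ with first part $a$ are mapped injectively into this set by $\pi$. This proves the claim.

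Remove the keys of the point or first part given by the claim, and repeat on what remains. Each point and each first part is used at most once, so
\[|X|\le7D|\alpha(X)|+F|\pi(X)|\le8D\max\{|\alpha(X)|,|\pi(X)|\}.\qedhere\]
\end{proof}

\section{More probes by recursive splitting}\label{sec:recurse}
Write $\kappa=\lg k$. In the router below, every address has $\kappa+\eta+g$ bits, and every added probe lets us handle $g$ more key bits.

\begin{lemma}\label{lem:router}
Let $\eta\ge10$ and $g,t\ge1$ be integers. Put $n_\tau=\kappa+\eta+\tau g$ and $\Lambda=1+\ceil{tg/\eta}$, and assume $n_t=O(w)$. There is a random router for $n_t$-bit keys with $t$ tables of $2^{n_1}$ cells that is $B$-spreading with probability at least $1-2^{-n_t}$. The value $B$, the number of words in a cell, and the time to route a key are all $\Lambda^{O(\lg2t)}$.
\end{lemma}
\begin{proof}
Let $D=360\Lambda^2$ and $B_\tau=(8D)^{\ceil{\lg\tau}}$. For $\tau\le t$, we construct a router for $n_\tau$-bit keys that makes $\tau$ probes and is meant to be $B_\tau$-spreading. For $\tau=1$, the key is its own address.

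For $\tau>1$, let $\tau'=\ceil{\tau/2}$ and $\tau''=\tau-\tau'$. Draw routers $f'$ and $f''$ for $\tau'$ and $\tau''$ probes, independently and in separate tables. Write a key as $(a,y)$, where $a$ has $n_{\tau'}$ bits and $y$ has $\tau''g$ bits.

Let $\rho$ be the seed length in Lemma~\ref{lem:small} for a $D$-independent function from $\tau''g$ bits to $\kappa+\eta$ bits. Add a new random field to each cell of $f'$ as in Lemma~\ref{lem:peel}, with output length $\rho$. The new fields become part of the fixed contents of the router. Routing $a$ through $f'$ now also produces a $\rho$-bit string, which we take as the seed of $P_a$. The pair $\pi(a,y)=(y,P_a(y))$ has $n_{\tau''}$ bits, and we route it through $f''$. This makes $\tau'+\tau''=\tau$ probes in all.

Condition on $f'$ being $B_{\tau'}$-spreading and $f''$ being $B_{\tau''}$-spreading. By Lemma~\ref{lem:peel}, over the choice of the new fields, the seeds of any $k$ of the $P_a$ are independent and uniform. Also $n_{\tau'}\le\kappa+\Lambda\eta$ and $\tau''g\le\Lambda\eta$. So Theorem~\ref{thm:split} applies, and it fails with probability at most $2(k2^{\Lambda\eta})^{-4}\le2\cdot2^{-4n_t}$.

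If it does not fail, then for any $X$ with $|X|\le k$, one of $\alpha(X)$ and $\pi(X)$ has at least $|X|/(8D)$ elements. Some table of $f'$ or $f''$ is then probed in at least $|X|/(8DB_{\tau'})=|X|/B_\tau$ distinct cells. Thus the new router is $B_\tau$-spreading.

The construction for $\tau=t$ has $t-1$ splitting steps, so it fails with probability at most $2t\cdot2^{-4n_t}\le2^{-n_t}$. A cell receives at most one field from each of the $\ceil{\lg t}$ levels of the recursion. Each field is the seed of a function with independence at most $B_t$, at most $n_t$ input bits, and $O(D^3n_t)$ output bits. Lemma~\ref{lem:small} now gives the bounds on cell size and time, since $\Lambda\ge2$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:fine}]
Apply Lemma~\ref{lem:router} with $g=\ceil{\lg(u/k)/t}$. Then $\lg u\le n_t=O(w)$, so keys can be padded to $n_t$ bits, and the failure probability is at most $1/u$. We have $2^{n_1}\le2^{\eta+1}S$. Since $tg\le2\lg(u/k)$, we have $\Lambda=O(M)$. The contents of the router are the fixed fields. Add value fields by Lemma~\ref{lem:peel} with $\rho=r$.
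\end{proof}

\section{Linear time for many probes}\label{sec:linear}
The cells of Section~\ref{sec:recurse} grow with $t$. To avoid this, we use that construction only with a constant number of probes, to simulate tables indexed by characters much longer than $\lg k$. With such characters, a second kind of step shortens a key by a large constant factor. This step is not exactly tight, but its loss can be made arbitrarily small.

\paragraph{Shortening a key}
Let $0<\theta\le1/16$, let $\Sigma=\bits\mu$ with $\mu\ge8\kappa/\theta$, and put $d=1+\ceil{16/\theta}$. Let $b\ge2$ and $b'=\ceil{\theta b}$. A \emph{position character} of a key $x\in\Sigma^b$ is a pair $(i,x_i)$. For $1\le i\le b$ and $a\in\Sigma$, let $P_{i,a}:\Sigma^b\to\Sigma^{b'}$ be $d$-independent. Assume that these functions are mutually independent whenever we take at most $k$ of them for each position $i$. Define
\[\psi(x)=\bigoplus_{i=1}^bP_{i,x_i}(x).\]

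\begin{lemma}\label{lem:pairs}
With probability at least $1-2\cdot2^{-4\mu b}$, every nonempty $X\subseteq\Sigma^b$ with $|X|\le k$ has at least one of the following:
\begin{itemize}
\item[(a)] a position character that occurs in at least one and at most $d$ keys of $X$;
\item[(b)] a key $x$ with $\psi(x)\ne\psi(x')$ for all other $x'\in X$.
\end{itemize}
\end{lemma}
\begin{proof}
Suppose $X$ has neither. Let $A_i$ be the set of characters in position $i$ of its keys, and let $\ell=\sum_i|A_i|$. We build a sequence of pairs of keys, and let $Z$ be the set of keys used so far. As long as some position character of $X$ occurs in at most $d-2$ keys of $Z$, we pick a key $x\in X\setminus Z$ containing it. This is possible because (a) fails. Since (b) fails, there is another key $x'\in X$ with $\psi(x')=\psi(x)$. We append the pair $(x,x')$.

Let $e$ be the final number of pairs. Each of the $\ell\ge b$ position characters is now in at least $d-1$ of the at most $2e$ keys of $Z$. Hence
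\begin{equation}\label{eq:saturate}
\ell\le2eb/(d-1)\le\theta eb/8,\qquad\text{and so}\qquad e\ge8/\theta.
\end{equation}

A \emph{witness} consists of nonempty sets $A_1,\dots,A_b\subseteq\Sigma$ of size at most $k$, and $e$ pairs $(x,x')$ of distinct keys from $A_1\times\dots\times A_b$, such that (\ref{eq:saturate}) holds. We further require that in each pair, $x$ does not occur in an earlier pair, and that $x$ has a position character contained in at most $d-2$ distinct keys from earlier pairs. We have shown that $X$ yields a witness with $\psi(x)=\psi(x')$ for all its pairs.

Fix a witness. The functions $P_{i,a}$ with $a\in A_i$ are mutually independent. Consider one pair $(x,x')$ and its special position character $(i,a)$. Condition on all the other functions, and on the values of $P_{i,a}$ at those keys containing $(i,a)$ that are either $x'$ or in an earlier pair. These are at most $d-1$ keys, and none is $x$. The conditioning decides all earlier equations and every term of the present one except $P_{i,a}(x)$, which remains uniform. So all $e$ equations hold with probability $2^{-\mu b'e}\le2^{-\theta\mu be}$.

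For a given $\ell$, there are at most $2^{\ell-1}2^{\mu\ell}$ ways to choose the sets $A_i$. Summing over $\ell\le\theta eb/8$ gives at most $2^{\theta\mu be/4}$ choices. The pairs can then be chosen in at most $k^{2be}\le2^{\theta\mu be/4}$ ways. The probability that the equations of some witness hold is thus at most
\[\sum_{e\ge8/\theta}2^{-\theta\mu be/2}\le2\cdot2^{-4\mu b}.\qedhere\]
\end{proof}

Fix a map $\psi$ for which the conclusion holds. Let $h'$ be $k$-independent on $\Sigma^{b'}$. Let $V_{i,a}:\Sigma^b\to\bits r$ be $d$-independent functions with the same mutual independence as the $P_{i,a}$, and independent of $h'$. Then
\begin{equation}\label{eq:step}
h(x)=h'(\psi(x))\oplus\bigoplus_{i=1}^bV_{i,x_i}(x)
\end{equation}
is $k$-independent. Indeed, for a set $X$ of at most $k$ keys, the functions $V_{i,a}$ in use and the values of $h'$ on $\psi(X)$ are all mutually independent. In case (a), one function $V_{i,a}$ makes the hash values of a nonempty group of keys uniform without affecting any other key of $X$. In case (b), one value of $h'$ does this for a single key. Remove those keys and use induction on $|X|$.

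\begin{proof}[Proof of Theorem~\ref{thm:main}]
Let $t_0$ be a large constant depending on $\eps$. If $t<t_0$, apply Theorem~\ref{thm:fine} with $\eta=10+\ceil{\eps\lg(u/k)/t}$. Then $M=O(1)$ and $2^{\eta+1}S=O(S^{1+\eps})$, as required. Assume from now on that $t\ge t_0$.

\emph{Parameters.} Write $n=\lg u$ and $\sigma=\lg S=\kappa+(n-\kappa)/t$. Then $\max\{\kappa,n/t\}\le\sigma\le n$. Put
\[\theta=\eps/16,\qquad t_1=\ceil{16/(\eps\theta)},\qquad\eta=10+\ceil{\eps\sigma/2},\qquad g=\ceil{(n-\kappa)/t+\eps\sigma/2}.\]
Addresses of $\kappa+\eta+g\le(1+\eps)\sigma+12$ bits give tables of the required size. For $t\ge4/\eps$,
\begin{equation}\label{eq:g}
g\ge n/t-\sigma/t+\eps\sigma/2\ge(1+\eps/4)\,n/t.
\end{equation}
Let $\mu=\kappa+\eta+t_1g$ and $\Sigma=\bits\mu$. Then $\mu\ge t_1\eps\kappa/2\ge8\kappa/\theta$, and $\sigma+10\le\mu=O(w)$.

\emph{Simulated tables.} Draw one router for $\Sigma$ from Lemma~\ref{lem:router}, with $t_1$ probes. It fails with probability at most $2^{-\mu}$. Since $g/\eta\le5/\eps$, its spreading constant, cell size, and time are $O(1)$. A \emph{simulated table} is a copy of this router with up to two further fields in each cell, drawn independently as in Lemma~\ref{lem:peel}. It provides up to two independent $k$-independent functions from $\Sigma$ to strings of $O(w)$ bits. Both are evaluated with the same $t_1$ probes, in constant time.

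\emph{The hash function.} Pad keys to $b_0=\ceil{n/\mu}$ characters. Let $b_{j+1}=\ceil{\theta b_j}$, stopping when $b_j=1$. At a level with $b_j\ge2$, we use (\ref{eq:step}), where $h'$ is the function of the next level. Each position $i$ of the level has its own simulated table. On character $a$, it returns the seed of $P_{i,a}$ from fixed fields and the seed of $V_{i,a}$ from value fields. By Lemma~\ref{lem:small}, these seeds have $O(w)$ bits, and the functions are evaluated in constant time. At the last level, one simulated table returns a $k$-independent hash value directly from its value fields.

If the router is spreading, the hypotheses of Lemma~\ref{lem:pairs} hold at every level. If its conclusion also holds at every level, then $h$ is $k$-independent by induction from the last level. The numbers $b_j$ are distinct, so the total failure probability is at most $2^{-\mu}+\sum_{b\ge2}2\cdot2^{-4\mu b}\le1/S$.

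\emph{Counting probes.} We have $b_j\le\theta^jb_0+2$, and there are $O(\log t)$ levels. By (\ref{eq:g}), $t_1b_0\le n/g+t_1\le t/(1+\eps/4)+t_1$. Since $(1+\eps/4)(1-\theta)\ge1+\eps/8$, the number of tables, which is also the number of probes, is
\[t_1\sum_jb_j\le\frac{t_1b_0}{1-\theta}+O(\log t)\le\frac{t}{1+\eps/8}+O(\log t).\]
This is at most $t$ when $t_0$ is large enough. Each probe comes with $O(1)$ word operations. Initialization consists of writing random bits and copying the router.
\end{proof}

\begin{thebibliography}{99}\small
\bibitem{BBKHT} I.~O. Bercea, L.~Beretta, J.~Klausen, J.~B.~T. Houen, and M.~Thorup. Locally uniform hashing. FOCS 2013--2023 proceedings series, FOCS 2023. arXiv:2308.14134.
\bibitem{CPT15} T.~Christiani, R.~Pagh, and M.~Thorup. From independence to expansion and back again. STOC 2015. arXiv:1506.03676.
\bibitem{DKRT} S.~Dahlgaard, M.~B.~T. Knudsen, E.~Rotenberg, and M.~Thorup. Hashing for statistics over $k$-partitions. FOCS 2015. arXiv:1411.7191.
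\bibitem{Die96} M.~Dietzfelbinger. Universal hashing and $k$-wise independent random variables via integer arithmetic without primes. STACS 1996.
\bibitem{DM90} M.~Dietzfelbinger and F.~Meyer auf der Heide. A new universal class of hash functions and dynamic hashing in real time. ICALP 1990.
\bibitem{DR09} M.~Dietzfelbinger and M.~Rink. Applications of a splitting trick. ICALP 2009.
\bibitem{GGS} A.~Golovnev, T.~Gur, and I.~Shinkar. Derandomization of cell sampling. arXiv:2108.05970.
\bibitem{GLY} V.~Guruswami, X.~Lyu, and W.~Yuan. Cell-probe lower bounds via semi-random CSP refutation: simplified and the odd-locality case. arXiv:2507.22265.
\bibitem{LPP} K.~G. Larsen, R.~Pagh, G.~Persiano, T.~Pitassi, K.~Yeo, and O.~Zamir. Optimal non-adaptive cell probe dictionaries and hashing. arXiv:2308.16042.
\bibitem{PP08} A.~Pagh and R.~Pagh. Uniform hashing in constant time and optimal space. \emph{SIAM J. Comput.} 38(1), 2008.
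\bibitem{PTW} R.~Panigrahy, K.~Talwar, and U.~Wieder. Lower bounds on near neighbor search via metric expansion. FOCS 2010. arXiv:1005.0418.
\bibitem{Sie04} A.~Siegel. On universal classes of extremely random constant-time hash functions. \emph{SIAM J. Comput.} 33(3), 2004.
\bibitem{Tho13} M.~Thorup. Simple tabulation, fast expanders, double tabulation, and high independence. FOCS 2013. arXiv:1311.3121.
\bibitem{WC81} M.~N. Wegman and J.~L. Carter. New hash functions and their use in authentication and set equality. \emph{J. Comput. Syst. Sci.} 22(3), 1981.
\end{thebibliography}

\appendix
\section{Peeling and small independence}\label{app:lemmas}

\begin{proof}[Proof of Lemma~\ref{lem:peel}]
Let $X$ be nonempty with $|X|\le k$, and choose $j$ with $|f_j(X)|\ge|X|/B$. By averaging, some cell $z$ of table $j$ is probed by a set $X_0\subseteq X$ with $1\le|X_0|\le B$. Condition on all the added seeds except that of $V_{j,z}$. This determines the hash values on $X\setminus X_0$, while those on $X_0$ are independent and uniform. The lemma follows by induction on $|X|$.
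\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:small}]
Let $v=d^2\nu$. Choose $a_0,\dots,a_{d-1}$ uniformly modulo $2^{v+\rho}$, and map $x$ to the top $\rho$ bits of $\sum_ia_ix^i\bmod2^{v+\rho}$.

Take $d'\le d$ distinct keys, and condition on the coefficients of degree at least $d'$. The Vandermonde determinant of the keys is a nonzero integer of absolute value at most $2^v$. It is therefore an odd number times a divisor of $2^v$. Multiplying by the adjugate shows that the image of the Vandermonde matrix modulo $2^{v+\rho}$ contains all vectors of multiples of $2^v$. The vector of polynomial values is uniform on a coset of this image. Its distribution is thus invariant under all shifts of the top $\rho$ bits of its coordinates, so these bits are uniform. Horner's rule with multiword arithmetic gives the time bound.
\end{proof}

\section{The lower bound for wide cells}\label{app:lower}
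The argument is cell sampling \cite{Sie04,PTW}, arranged so that adaptive probes and short hash values need no special treatment.

\begin{proof}[Proof of Theorem~\ref{thm:lower}]
Put $p=\lfloor kr/(8W)\rfloor$. Then $p\ge2t$ and $p\ge kr/(16W)$. We have $p<s$, since otherwise the memory and the free bits together would have fewer than $kr$ bits.

A \emph{view} consists of the free bits, the addresses of $p$ cells, and the contents of these cells. There are at most $2^{kr/2}s^p2^{pW}\le2^{3kr/4}$ views. A view \emph{resolves} a key if the evaluation can be completed without probing any other cell. The view determines which keys it resolves and what their hash values are. By $k$-independence, a fixed view that resolves at least $k$ keys agrees with the random representation with probability at most $2^{-kr}$. A union bound shows that some representation agrees with no such view.

Fix that representation, and choose $p$ of its cells uniformly at random. Each key is resolved with probability at least
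\[\prod_{i=0}^{t-1}\frac{p-i}{s-i}\ge\Bigl(\frac p{2s}\Bigr)^t.\]
Every choice resolves fewer than $k$ keys, so $u(p/2s)^t<k$. Hence $s>(p/2)(u/k)^{1/t}\ge rS/(32W)$.
\end{proof}

\end{document}
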